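# Sharp Conditions for the Potential Confinement of a Light Fermion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which mixtures of a Lorentz vector potential $a_vr$ and a Lorentz scalar potential $a_sr$ confine a fermion in the no pair equation. For mass $m>0$ the spectrum is discrete and bounded below exactly when $a_v\ge0$ and $a_v+a_s>0$. It stays bounded below as $m\to0$ exactly when the scalar fraction $a_s/(a_v+a_s)$ is at most $\frac12+\frac2{\pi^2}\simeq0.703$. Beyond this value infinitely many levels fall like $-1/m$. Any vector admixture gives linear Regge trajectories of slope $1/(4a_v)$, while pure scalar confinement gives $E^3\sim\frac{27}{4}ma_sj$. In both cases we carry the expansion to the order that separates the daughter trajectories. The same critical fraction governs the two-body reduced Salpeter equation, whose scalar trajectories are quartic. All of these results are proved analytically.

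## 1 Introduction

Whether a rising potential confines a light fermion depends on its Lorentz structure and on the wave equation. For the Dirac equation the scalar part must not be dominated by the vector part [1]. The "no pair" (NP) equation [2] behaves differently. Olsson, Veseli and Williams [3] examined its two pure cases. For vector confinement they found stable numerical solutions with Regge slope $1/(4a_v)$. For scalar confinement they noted that the potential cancels at leading order in large angular momentum, so that linear trajectories are lost.

Nonlinear scalar trajectories had been seen by Gara, Durand and Durand [4] in the reduced Salpeter equation, which is the two-body NP equation. That equation was later reported to be variationally stable even for pure scalar confinement [5]. For the full Salpeter equation, a different and non-Hermitian problem, numerical work places the onset of instability at scalar fraction $\frac12$ [6, 7]. The analytic stability results of Lucha, Schöberl and Li [8] treat harmonic kernels, for which the radial equations are differential equations. We know of no earlier determination of the stability region of the NP equation with linear confinement, or of the law obeyed by its scalar trajectories.

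We settle both questions here for every mixture, with a Coulomb term included. Section 2 reduces the NP equation to a quadratic form on the line, and Section 3 gives two estimates for this form. Section 4 applies them to massive, massless and light fermions, to Regge behaviour, and to the two-body equation. Section 5 collects the conclusions.

## 2 Wave equations

Let $H_0=\boldsymbol\alpha\cdot\mathbf p+\beta m$, $E_0=\sqrt{p^2+m^2}$ and $\Lambda_+=(E_0+H_0)/2E_0$. The NP Hamiltonian is

$$H=\Lambda_+\Big[H_0+(a_v+\beta a_s)\,r-\frac\kappa r\Big]\Lambda_+ ,\qquad 0\le\kappa<\kappa_c=\frac{2}{\pi/2+2/\pi},\tag{1}$$

acting on the range of $\Lambda_+$. We write $a_\pm=a_v\pm a_s$, so that $a_+$ is the tension seen by a slow quark. For the Coulomb term we use the known inequality [9], valid for all $m\ge0$,

$$\kappa_c\,\Lambda_+r^{-1}\Lambda_+\le E_0\Lambda_+ .\tag{2}$$

### 2.1 Spherical solutions

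In momentum space a positive energy spinor has the form $(c\chi,\ s\,\boldsymbol\sigma\cdot\hat{\mathbf p}\,\chi)$, where

$$\mu=\frac m{E_0},\qquad c=\sqrt{\frac{1+\mu}2},\qquad s=\sqrt{\frac{1-\mu}2}.$$

Take $\chi=p^{-1}g(x)\,\mathcal Y^k_{jm}(\hat{\mathbf p})$ with $x=\ln p$, and put $N=|k|=j+\frac12$ and $\hat k=k/N$. The upper and lower components have orbital angular momenta $(l,l')=(N,N-1)$ for $k>0$ and $(N-1,N)$ for $k<0$.

Integrals are over $dx$ unless otherwise marked, and $\|f\|^2=\int|f|^2$. For a function $A(t)$ we write $A[f]=\int A(t)|\hat f(t)|^2dt$, where $\hat f$ is the unitary Fourier transform in $x$.

The operators $r^{\pm1}$ are diagonalized by this transform [10]. For a wave function $p^{-1}f(x)Y_{lm}$,

$$\langle r\rangle=w_l[f],\qquad \langle r^{-1}\rangle=w_l^{-1}[pf],\qquad 
w_l(t)=2\,\frac{\Gamma(\frac{l+2+it}2)\,\Gamma(\frac{l+2-it}2)}{\Gamma(\frac{l+1+it}2)\,\Gamma(\frac{l+1-it}2)} .\tag{3}$$

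Indeed, the radial Fourier transform takes $p^{u}$ to $2^{u+1/2}\,\Gamma(\frac{l+2+u}2)\,\Gamma(\frac{l+1-u}2)^{-1}r^{-1-u}$, and one sets $u=it$ or $u=-1+it$.

The expectation value of $H$ in channel $k$ is therefore $(T+W)/M$, with

$$\begin{aligned}
M[g]&=\int p|g|^2,\\
T[g]&=\int pE_0|g|^2-\kappa\big(w_l^{-1}[pcg]+w_{l'}^{-1}[psg]\big),\\
W[g]&=a_+w_l[cg]+a_-w_{l'}[sg].
\end{aligned}\tag{4}$$

By (2), $T$ lies between $(1-\kappa/\kappa_c)\int pE_0|g|^2$ and $\int pE_0|g|^2$.

The levels $E_{k,n}$, $n=0,1,\dots$, are the min-max values of $(T+W)/M$ over $(n+1)$-dimensional spaces of test functions $g\in C_c^\infty(\mathbb R)$. When the form is bounded below, $H$ means the Friedrichs extension. If its spectrum is discrete, the $E_{k,n}$ are its eigenvalues.

### 2.2 Classical orbits

If the operators in (4) commuted and spin were neglected, $H$ would be $E_0+Br-\kappa/r$, with the momentum dependent tension

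$$B(p)=a_+c^2+a_-s^2=a_v+a_s\mu .\tag{5}$$

This is only a guide. It suggests that $a_s$ drops out at $m=0$. In fact the difference between $l$ and $l'$ leaves a term of order $a_s/p$, and this term decides the stability of a light fermion.

## 3 Description of the method

Constants denoted by $C$, $O(\cdot)$, $\lesssim$ or $\gtrsim$ may depend on the couplings, the masses and $n$. They do not depend on $k$ or $g$ unless we say so. The first lemma is proved in Appendix A.

**Lemma 1.** *Let $z=N+it$. Then $w_N=|z|e^{\rho_N}$ and $w_{N-1}=|z|e^{-\rho_N}$, and the following hold.*

*(a) $0<\rho_N(t)\le\rho_N(0)$. The numbers $\rho_N(0)$ decrease strictly, starting from $\rho_1(0)=\ln\frac\pi2$. Also $\rho_N(0)-\rho_N(t)\ge C_N^{-1}t^2/(1+t^2)$.*

*(b) $\rho_N(t)=N/(2|z|^2)+O(|z|^{-3})$, uniformly in $N$ and $t$.*

*(c) $w_l$ increases with $|t|$. Its continuation satisfies $w_l(i/2)=l+\frac12$ and $w_l(0)w_l(i)=l(l+1)$.*

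Put $\bar w=\frac12(w_N+w_{N-1})$, $d=w_N-w_{N-1}$ and $\delta_l=w_l(0)-l-\frac12$. The lemma gives

$$1<\frac{w_N}{w_{N-1}}\le\frac{\pi^2}4,\qquad \bar w=|z|+O(N^{-1}),\qquad d=\frac N{|z|}+O(N^{-2}),\qquad \delta_l=O\Big(\frac1{l+1}\Big).\tag{6}$$

For $a_-<0$ the form $W$ is a difference of two unbounded nonlocal terms. The next lemma controls their cancellation. It is an indefinite version of the localization formula for $|\mathbf p|$ in [11].

**Lemma 2.** *Let $n_i(x)$ be finitely many smooth real functions, let $e_i=\pm1$, and put $S(x,y)=\sum_ie_in_i(x)n_i(y)$. Suppose that $|S(x,y)-1|\le\lambda\,[\cosh b(x-y)-1]$ for some $0<b\le1$. Then every test function $G$ satisfies*

$$\Big|\sum_ie_i\,w_l[n_iG]-w_l[G]\Big|\le\lambda\,[w_l(0)-w_l(ib)]\,\|G\|^2 .$$

*Proof.* The product formula for the gamma function gives

$$w_l(t)=w_l(0)\prod_{q\ge0}\frac{1+t^2/(l+1+2q)^2}{1+t^2/b_q^2},\qquad b_q=l+2+2q .\tag{7}$$

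Let $v(t)$ be a finite partial product. Its zeros and poles in $t^2$ interlace, so

$$v(t)=w_l(0)+\sum_q r_q\frac{t^2}{t^2+b_q^2},\qquad r_q>0 .$$

Thus $v$ acts as a constant minus convolution with $K(x)=\frac12\sum_q r_qb_qe^{-b_q|x|}\ge0$. Since $S(x,x)=1$,

$$\sum_ie_i\,v[n_iG]-v[G]=-\iint K(x-y)\,[S(x,y)-1]\,\overline{G(x)}\,G(y)\,dx\,dy .$$

By Young's inequality the modulus is at most

$$\lambda\|G\|^2\int K(x)(\cosh bx-1)\,dx=\lambda\,[v(0)-v(ib)]\,\|G\|^2 .$$

The partial products increase to $w_l$ for real $t$ and converge at $t=ib$. Passing to the limit proves the lemma. ∎

Now let $m>0$, $a_v\ge0$ and $a_+>0$, so that $B>0$. Writing $p=m\sinh2\theta$, we have

$$c=\sqrt\mu\,\cosh\theta,\qquad s=\sqrt\mu\,\sinh\theta,\qquad 0<\frac{d\theta}{dx}=\frac p{2E_0}\le\frac12 .\tag{8}$$

Take $n_1=c\sqrt{a_+/B}$ and $n_2=s\sqrt{|a_-|/B}$, with $e_1=1$ and $e_2$ the sign of $a_-$.

- If $a_-\ge0$, then $(n_1,n_2)=(\cos\psi,\sin\psi)$. Since $d\ln(s/c)/dx=\mu$, we have $|\psi'|=\mu\sin\psi\cos\psi\le\frac12$.
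- If $a_-<0$, then $(n_1,n_2)=(\cosh\psi,\sinh\psi)$ with $\tanh\psi=\sqrt{|a_-|/a_+}\,\tanh\theta$. Since $|a_-|\le a_+$, we have $|\psi'|\le\theta'\le\frac12$.

So $S$ is the cosine or the hyperbolic cosine of $\psi(x)-\psi(y)$, and Lemma 2 applies with $\lambda=1$, $b=\frac12$. With $G=\sqrt B\,g$, it gives for every $l$

$$\big|a_+w_l[cg]+a_-w_l[sg]-w_l[G]\big|\le\delta_l\|G\|^2 .\tag{9}$$

Note that $w_l(t)-\delta_l\ge l+\frac12$ by Lemma 1(c).

## 4 Results

### 4.1 NP equation with a massive fermion

**Theorem 1.** *Let $m>0$. Then $H$ is bounded below if and only if $a_v\ge0$ and $a_+\ge0$. In that case its spectrum is purely discrete if and only if $a_+>0$.*

*Proof.* If $a_v<0$ or $a_+<0$, then $B<0$ on some interval. Take $g=e^{i\lambda x}g_0$ with $g_0$ supported there. Since $w_l(t)/|t|\to1$, we have $W[g]/\lambda\to\int B|g_0|^2<0$ as $\lambda\to\infty$. Meanwhile $T$ is bounded and $M$ is fixed, so every channel is unbounded below.

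If $a_+=0$ and $a_v\ge0$, then $W=2a_vw_{l'}[sg]\ge0$. Translate any finite-dimensional space of test functions a distance $X$ to the left. On it $M$ is of order $e^{-X}$, $W=O(e^{-2X})$, and $T/M\le m+o(1)$. Hence $E_{k,n}\le m$ for all $n$, and the spectrum is not discrete.

Finally let $a_v\ge0$ and $a_+>0$. We have $w_{l'}=w_l-\hat kd$ with $d$ bounded, and

$$\frac{s^2}p=\frac p{2E_0(E_0+m)}\le\frac1{4m}.\tag{10}$$

Therefore (9) gives $W\ge(w_l-\delta_l)[G]-CM$.

A bound on $T+W$ and $M$ thus bounds both $\int p^2|g|^2$ and the $H^{1/2}$ norm of $G$. The first bound controls the tail of $M$ at $x\to+\infty$. The second gives local compactness, and it controls the tail at $x\to-\infty$, where $B\to a_+$. Each channel therefore has discrete spectrum. Moreover

$$E_{k,0}\ge\inf_p\Big[\Big(1-\frac\kappa{\kappa_c}\Big)E_0+\frac{(l+\frac12)B}p\Big]-C ,$$

which tends to infinity with $N$. ∎

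### 4.2 NP equation with a massless fermion

Define $\gamma_N=\coth\rho_N(0)$. These numbers increase with $N$, and

$$\gamma_1=\frac{\pi^2+4}{\pi^2-4}\simeq2.363,\qquad\gamma_2=\frac{16+\pi^2}{16-\pi^2}\simeq4.220,\qquad\gamma_N=2N+O(N^{-1}).$$

**Theorem 2.** *Let $m=0$. Channel $k$ is bounded below if and only if $a_v\ge0$ and $\gamma_Na_v+\hat ka_s\ge0$. Hence $H$ is bounded below if and only if*

$$|a_s|\le\frac{\pi^2+4}{\pi^2-4}\,a_v .\tag{11}$$

*If (11) holds and $a_v>0$, the spectrum is purely discrete, even in the case of equality.*

*Proof.* Now $c=s=1/\sqrt2$, so $W=\omega_k[g]$ with

$$\omega_k=\tfrac12(a_+w_l+a_-w_{l'})=|z|\cosh\rho_N\,\big(a_v+\hat ka_s\tanh\rho_N\big).\tag{12}$$

By Lemma 1, $\tanh\rho_N(t)$ takes exactly the values in $(0,1/\gamma_N]$. The stated condition is therefore equivalent to $\omega_k\ge0$, and it implies $T+W\ge0$.

Suppose the condition fails, so that $\omega_k<0$ on an interval. Since $C_c^\infty$ is dense in $H^{1/2}$, there are spaces of test functions of every finite dimension on which $\omega_k[g]$ is negative definite. Translation by $X$ to the left leaves $W$ unchanged, and multiplies $M$ by $e^{-X}$ and $T$ by $e^{-2X}$. Thus every level equals $-\infty$.

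Now assume (11) with $a_v>0$. For fixed $k$, Lemma 1(a) gives $\omega_k\gtrsim t^2/(1+|t|)$, and hence

$$\|g(\cdot+h)-g\|^2\le C_k|h|\,W[g]\qquad(|h|\le1).$$

Consider a set on which $T+W$ is bounded. The displayed estimate gives local compactness by the Kolmogorov–Riesz criterion. It also shows that the $L^2$ norm of $g$ on $[-q,-q+1]$ grows at most linearly in $q$, so the weight $e^x$ controls the left tail of $M$. The right tail is controlled by $T$. Each channel is therefore discrete. For large $N$ we have $\omega_k\ge a_vN/2$, so $E_{k,0}\gtrsim\sqrt N\to\infty$. ∎

### 4.3 NP equation with a light fermion

Theorems 1 and 2 have different stability regions. The next result describes the passage between them.

**Theorem 3.** *Let $a_v\ge0$ and $a_+>0$.*

*(a) If $\gamma_Na_v+\hat ka_s\ge0$, then $W\ge0$ in channel $k$ for every $m>0$.*

*(b) Otherwise, for every $n$, $mE_{k,n}$ tends to a finite and strictly negative limit as $m\to0$.*

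*In particular, $H$ is bounded below uniformly in $m>0$ if and only if*

$$\epsilon\equiv\frac{a_s}{a_v+a_s}\le\epsilon_c=\frac12+\frac2{\pi^2}.\tag{13}$$

*Proof.* (a) The claim is immediate for $a_-\ge0$. For $a_-<0$ we have the identity

$$W=2\,\omega_k[cg]+|a_-|\,\big(w_{l'}[cg]-w_{l'}[sg]\big).$$

The first term is nonnegative by (12). The second is nonnegative by (9), applied with $(a_+,a_-)=(1,-1)$.

(b) Shift $x$ by $\ln m$. Then $mE_{k,n}$ is the min-max value of $(m^2T+W)/M$, with all three forms taken at unit mass. Since $T\ge0$, it decreases as $m\to0$ to the min-max value of $W/M$. This value is finite by the proof of Theorem 1.

To see that it is negative, take an $(n+1)$-dimensional space on which $\omega_k[g]$ is negative definite and translate it to the right. On the supports $c,s\to1/\sqrt2$ in $C^1$, so $W$ tends to $\omega_k[g]$ and becomes negative definite.

Finally, every channel with $k>0$ satisfies (a), because $a_+>0$. All channels with $k<0$ satisfy (a) exactly when $a_s\le\gamma_1a_v$, which is (13). ∎

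As $\epsilon$ increases, the channels $k=-1,-2,\dots$ collapse one after another. For pure scalar confinement all of them do.

### 4.4 Regge behaviour

**Theorem 4.** *Fix $n$ and $\hat k$, and let $N=j+\frac12\to\infty$.*

*(V) Suppose $a_v>0$, and either $m=0$ or $a_+>0$. Then*

$$\Big(E_{k,n}-\frac{ma_s}{a_v}\Big)^2=4a_v\Big[N+\sqrt2\,\big(n+\tfrac12\big)-\kappa\Big]+2\hat ka_s+2m^2-\frac{4m^2a_s^2}{a_v^2}+o(1).\tag{14}$$

*(S) Suppose $a_v=0$, $a_s>0$ and $m>0$. Then, with $p_0=(2ma_sN)^{1/3}$,*

$$E_{k,n}=\frac32\,p_0+\frac{m^2+2\hat ka_s}{4p_0}+\frac{ma_s}{p_0^2}\Big[\sqrt6\,\big(n+\tfrac12\big)-2\kappa\Big]+o(p_0^{-2}).\tag{15}$$

*In particular $E_{k,n}^3\sim\frac{27}4ma_sN$ in case (S).*

The proof is a harmonic approximation in the spirit of [12], adapted to the nonlocal form (4). Formal expansions about circular orbits have long been used for other wave equations [13].

*Proof.* In case (V) put $\nu=1$ and $p_0=\sqrt{a_vN}$. In case (S) put $\nu=2$. In both cases $p_0\to\infty$ and $p_0^2\lesssim N$. Define

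$$\Delta=\frac{p_0}N,\qquad \tau(t)=|z|-N,\qquad D(t)=\frac{t^2}{|z|^2}\le\min\Big(1,\frac{2\tau}N\Big).$$

*Step 1: the effective potential.* Write

$$W=a_+\bar w[cg]+a_-\bar w[sg]+\tfrac12\hat k\,\big(a_+d[cg]-a_-d[sg]\big).$$

By (6) and (9), the first two terms sum to $N\|G\|^2+\tau[G]+O(N^{-1})\|G\|^2$. For $m=0$ we do not need (9), since $c$ and $s$ are constant. Lemma 1 also gives

$$|d-1|\le D+CN^{-2},\qquad |w_l^{-1}-N^{-1}|\le \frac DN+CN^{-2},$$

and the same bound for $l'$. Hence

$$T+W=\int Up|g|^2+\tau[G]+R,\qquad U=E_0+\frac{NB}p+\hat k\,\frac{a_s+a_v\mu}{2p}-\frac{\kappa p}N,\tag{16}$$

where

$$|R|\lesssim\frac{\|G\|^2}N+\frac1{N^2}\int(1+p^2)|g|^2+\sum_\varphi D[\varphi g].\tag{17}$$

Here $\varphi$ runs over $c$, $s$, $pc/\sqrt N$ and $ps/\sqrt N$.

*Step 2: the shape of $U$.* Let $Y=p+NB/p$. In both cases $NB\gtrsim p_0^2$ for $p\le p_0$. Therefore, for all $p$,

$$Y\gtrsim p_0\max(p/p_0,\ p_0/p),\qquad pY\gtrsim p_0^2 .$$

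It follows that $U/Y\to1$ uniformly in $p$.

On compact sets of $\xi$, the function $U(p_0e^\xi)/p_0$ converges in $C^2$ to $e^\xi+e^{-\nu\xi}/\nu$. This limit is strictly convex, and it has its minimum at $\xi=0$ with second derivative $1+\nu$. For large $N$, $U$ therefore has a unique minimum $U_*$, at a point $p_*$ with $p_*/p_0\to1$. Setting $\xi=\ln(p/p_*)$, we obtain

$$U-U_*\gtrsim\min(\xi^2,1)\,Y .\tag{18}$$

*Step 3: the remainder.* Let $Q=\int(U-U_*)p|g|^2+\tau[G]\ge0$. By (18),

$$\int_{|\xi|\ge1}pY|g|^2\lesssim Q,\qquad\int pY|g|^2\lesssim Q+N\Delta M .$$

Since $NB\le pY$ and $1+p^2\lesssim pY$, the first two terms of (17) are $\lesssim N^{-1}(Q+\Delta M)$.

For the last term choose a smooth cutoff $\Theta(\xi)$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Write

$$\varphi g=\zeta G+(1-\Theta)\varphi g,\qquad \zeta=\Theta\varphi/\sqrt B .$$

On $|\xi|\le2$, $B$ is of order $p_0^2/N$, and $\varphi$, $\varphi'$ and $B'/B$ are bounded. So $\zeta^2+\zeta'^2\lesssim N/p_0^2$. The identity

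$$D[f]=\frac N4\iint e^{-N|x-y|}\,|f(x)-f(y)|^2\,dx\,dy$$

then gives

$$D[\zeta G]\lesssim\frac N{p_0^2}\big(D[G]+N^{-2}\|G\|^2\big)\lesssim p_0^{-2}\big(\tau[G]+N^{-1}\|G\|^2\big).$$

For the other piece, $D\le1$ and $\varphi^2\lesssim pY/p_0^2$ give $D[(1-\Theta)\varphi g]\lesssim p_0^{-2}Q$. Altogether

$$|R|\lesssim p_0^{-2}\,(Q+\Delta M).\tag{19}$$

*Step 4: the oscillator.* Put $y=\sqrt N\,\xi$ and $G(x)=f(y)$. Then

$$\frac Q{\Delta M}=\frac{\int V_N\varrho_N|f|^2dy+\beta_N\,\tau_N[f]}{\int\varrho_N|f|^2dy},\tag{20}$$

where

$$V_N=\frac{U-U_*}\Delta,\qquad\varrho_N=\frac{p\,B(p_*)}{p_*B(p)},\qquad\beta_N=\frac{NB(p_*)}{p_*p_0},\qquad\tau_N(t)=\frac{t^2}{1+\sqrt{1+t^2/N}} .$$

As $N\to\infty$, we have $V_N\to\frac12(1+\nu)y^2$ and $\varrho_N\to1$ locally uniformly. Also $\beta_N\to1/\nu$, and $\tau_N$ increases to $t^2/2$. The limiting operator is

$$-\frac1{2\nu}\frac{d^2}{dy^2}+\frac{1+\nu}2y^2,\qquad\text{with eigenvalues}\quad\lambda_n=\sqrt{1+1/\nu}\,\big(n+\tfrac12\big).$$

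Fixed spaces of test functions show that the $n$th min-max value of (20) has upper limit at most $\lambda_n$.

For the lower limit, choose $(n+1)$-dimensional spaces on which the maximum of (20) is within $1/N$ of the min-max value. Take bases orthonormal with weight $\varrho_N$. From (18), $Y\gtrsim p_0$ and $pY\ge NB$, both $V_N$ and $V_N\varrho_N$ are $\gtrsim\min(y^2,N)$. The tails of the basis functions are thus uniformly small, with or without the weight. Since $\tau_N\ge\tau_1$, the basis functions are also bounded in $H^{1/2}$.

Along a subsequence they converge in $L^2$ to an orthonormal family. By Fatou's lemma, the oscillator quotient on its span is at most the lower limit in question. That lower limit is therefore at least $\lambda_n$. With (16) and (19), this proves

$$E_{k,n}=U_*+\Delta\,[\lambda_n+o(1)].\tag{21}$$

*Step 5: the minimum.* In case (V), with $E_1=ma_s/a_v$,

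$$U(p_0e^\xi)=2p_0\cosh\xi+E_1e^{-2\xi}+\frac1{p_0}\Big[\frac{m^2+\hat ka_s}2e^{-\xi}-\kappa a_ve^\xi\Big]+O(p_0^{-2}).$$

Minimizing gives

$$U_*=2p_0+E_1+\frac1{p_0}\Big[\frac{m^2+\hat ka_s}2-\kappa a_v-E_1^2\Big]+O(p_0^{-2}).$$

Since $\Delta=a_v/p_0$, (21) yields (14).

In case (S),

$$U(p_0e^\xi)=p_0\Big(e^\xi+\frac{e^{-2\xi}}2\Big)+\frac1{p_0}\Big[\frac{m^2+\hat ka_s}2e^{-\xi}-\frac{m^2}4e^{-4\xi}\Big]-\kappa\Delta e^\xi+O(p_0^{-3}).$$

Up to $O(p_0^{-3})$, the minimum equals the value at $\xi=0$. Since $\Delta=2ma_s/p_0^2$, (21) yields (15). ∎

### 4.5 Reduced Salpeter equation

The critical fraction (13) does not depend on the source being static. For two fermions with momenta $\pm\mathbf p$, consider

$$H^{(2)}=\Lambda_+^1\Lambda_+^2\Big[E_0^1+E_0^2+(a_v+\beta_1\beta_2a_s)\,r-\frac\kappa r\Big]\Lambda_+^1\Lambda_+^2 ,$$

with $0\le\kappa<\kappa_c$. This is the reduced Salpeter equation with time component vector and scalar kernels [4, 5].

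**Theorem 5.** *Let $m_1,m_2>0$, $a_v\ge0$ and $a_+>0$.*

*(a) $H^{(2)}$ is bounded below and has purely discrete spectrum.*

*(b) If $\epsilon\le\epsilon_c$, then $H^{(2)}\ge0$ for all masses. If $\epsilon>\epsilon_c$ and the masses tend to zero at fixed ratio, then $m_1$ times any ${}^1S_0$ level tends to a finite negative limit.*

*(c) For either parity and fixed $n$, as $J\to\infty$,*

$$E_{J,n}^2\sim8a_vJ\quad(a_v>0),\qquad\qquad E_{J,n}^4\sim\frac{2048}{27}\,m_1m_2a_sJ\quad(a_v=0).$$

*Proof.* Let $h_1=\boldsymbol\sigma_1\cdot\hat{\mathbf p}$ and $h_2=-\boldsymbol\sigma_2\cdot\hat{\mathbf p}$. A state has two *even* components, $c_1c_2\chi$ and $s_1s_2h_1h_2\chi$, which feel the potential $a_+r$. It has two *odd* components, $s_1c_2h_1\chi$ and $c_1s_2h_2\chi$, which feel $a_-r$.

Fix $J$, $J_z$ and the parity. Then $\chi=p^{-1}g(x)$, where $g$ takes values in an angular space of dimension at most two. The $h_i$ are unitary, conserve $J$ and reverse parity. So one pair of components has $L=J$ and the other has $L=J\pm1$. Define

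$$\mathcal E_l=w_l[c_1c_2g]+w_l[s_1s_2g],\qquad\mathcal O_l=w_l[s_1c_2g]+w_l[c_1s_2g].$$

Apply Lemma 2 to $\mathcal E_l-\mathcal O_l$ with $G=\sqrt{\mu_1\mu_2}\,g$. By (8),

$$S(x,y)=\prod_{i=1,2}\cosh[\theta_i(x)-\theta_i(y)]\le\cosh^2\frac{x-y}2 ,$$

so we may take $\lambda=\frac12$, $b=1$. This gives

$$\mathcal E_l-\mathcal O_l\ge\big(w_l-w_l(0)\big)[G]+\tfrac12\big[w_l(0)+w_l(i)\big]\|G\|^2 .\tag{22}$$

By Lemma 1(c), the last coefficient is positive and at least $l$.

(a) Put $l=\max(J-1,0)$ and $B=a_v+a_s\mu_1\mu_2$. We use $w_L\ge w_l$ for the even components. For the odd components we use $|w_L-w_l|\le C$ and (10). This gives

$$W\ge a_+\mathcal E_l+a_-\mathcal O_l-CM\ge l\int B|g|^2-CM .\tag{23}$$

For $a_-\ge0$ the second inequality follows from $w_l\ge l$. For $a_-<0$ it follows from (22) and

$$a_+\mathcal E_l+a_-\mathcal O_l=2a_v\mathcal E_l+|a_-|(\mathcal E_l-\mathcal O_l).$$

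In these two cases $W+CM$ also controls the $H^{1/2}$ norm of $c_1c_2g$ or of $G$, respectively. The Coulomb term is controlled by (2) applied to particle 1. The proof now ends as in Theorem 1.

(b) We may assume $a_-<0$. Then $\epsilon\le\epsilon_c$ is equivalent to $a_+\ge\frac{\pi^2}4|a_-|$. If the even components have $L=J$, the first inequality in (6) gives

$$W\ge a_+\mathcal E_J-\tfrac{\pi^2}4|a_-|\,\mathcal O_J\ge a_+(\mathcal E_J-\mathcal O_J).$$

If the odd components have $L=J$, it gives

$$W\ge\tfrac4{\pi^2}a_+\mathcal E_J-|a_-|\,\mathcal O_J\ge|a_-|(\mathcal E_J-\mathcal O_J).$$

Both are nonnegative by (22).

In the ${}^1S_0$ channel the even components have $L=0$ and the odd ones have $L=1$. For test functions translated to the right, $W$ tends to $\omega_{-1}[g]$. The proof of Theorem 3(b) then applies unchanged.

(c) By (3), the Coulomb term is at most $O(J^{-1})\langle p\rangle$. So (23) gives

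$$E_{J,n}\ge(1-o(1))\min_p\,(2p+JB/p).$$

The minimizer tends to infinity with $J$. The minimum is asymptotic to $2\sqrt{2a_vJ}$ if $a_v>0$, and to $\frac83\big(\frac32m_1m_2a_sJ\big)^{1/4}$ if $a_v=0$.

For the upper bound, take a fixed $(n+1)$-dimensional space of test functions supported in $|x|\le\delta$, and translate it to the minimizer. Since $w_L=J+O(1+|t|)$, the energy on this space is at most $1+O(\delta)+o(1)$ times the minimum. Let $J\to\infty$ and then $\delta\to0$. ∎

## 5 Conclusions

For positive tension $a=a_v+a_s$, the NP equation has four regimes, distinguished by the scalar fraction $\epsilon=a_s/a$.

1. **$\epsilon\le\frac12+\frac2{\pi^2}$.** The spectrum is discrete and nonnegative for every $m>0$. The trajectories are asymptotically linear, with slope $1/[4(1-\epsilon)a]$. This range includes mixtures that are mostly scalar.

2. **$\frac12+\frac2{\pi^2}<\epsilon<1$.** The trajectories are still asymptotically linear, and each massive problem is stable. However, the levels of finitely many channels fall like $-1/m$, so a stable calculation at one constituent mass does not imply a chiral limit.

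3. **$\epsilon=1$.** A massive fermion is confined, but its trajectories are cubic. In the two-body equation they are quartic. Every channel with $j=l+\frac12$ collapses as $m\to0$.

4. **$\epsilon>1$.** The Hamiltonian is unbounded below for every mass.

Equation (14) has two further consequences. First, the parity partners $k=\pm N$ satisfy $E_{N,n}^2-E_{-N,n}^2\to4a_s$. The slope thus measures the vector part of the confinement, and this splitting measures the scalar part.

Second, pure vector confinement reproduces the flux tube slope $1/(\pi a)$ only if the tension is reduced below its quarkonium value by a factor $\pi/4$ [3]. The mixture $\epsilon=1-\pi/4\simeq0.21$ gives that slope with the nonrelativistic tension unchanged, and it lies in the first regime. We have not refitted the meson masses or the Isgur–Wise function for this mixture.

## Appendix A: Proof of Lemma 1

The relation $\Gamma(u+1)=u\Gamma(u)$ gives $w_Nw_{N-1}=|z|^2$. Define $\rho_N=\frac12\ln(w_N/w_{N-1})$. Malmstén's integral for $\ln\Gamma$ gives

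$$\rho_N(t)=\operatorname{Re}\,\ln\frac{\Gamma(\frac z2+1)\,\Gamma(\frac z2)}{\Gamma(\frac{z+1}2)^2}=\operatorname{Re}\int_0^\infty e^{-zu}f(u)\,du,$$

where

$$f(u)=\frac{\tanh(u/2)}u=\sum_{q\ge0}\frac4{u^2+(2q+1)^2\pi^2}.$$

(a) Both $f(u)$ and $e^{-N|u|}$ have positive Fourier transforms. So does their product, and hence $\rho_N>0$. Since $f>0$, we have $\rho_N(t)<\rho_N(0)$ for $t\ne0$, and $\rho_N(0)$ decreases strictly with $N$. The difference $\rho_N(0)-\rho_N(t)$ has a positive second derivative at $t=0$ and a positive limit at infinity, which gives the stated lower bound. Finally $w_0(0)=2/\pi$ and $w_1(0)=\pi/2$, so $\rho_1(0)=\ln\frac\pi2$.

(b) We have $f(0)=\frac12$ and $f'(0)=0$, and $f'''$ is integrable. Three integrations by parts show that the integral equals $1/(2z)+O(|z|^{-3})$.

(c) Each factor in (7) increases with $|t|$. The values at $t=i/2$ and $t=i$ follow from (3) and $\Gamma(u+1)=u\Gamma(u)$. ∎
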